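# Six solutions of a concave–convex Robin problem from one gradient iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papageorgiou, Rădulescu and Repovš stated that a Robin problem with an indefinite potential, a small concave term and a superlinear $C^1$ reaction has six nontrivial solutions. We give a short proof that iterates one explicit gradient step on a half-annulus in a plane. The only topological tool is the two-dimensional intermediate value theorem. The proof needs no differentiability of the reaction, and it shows that the sixth solution changes sign. The same iteration gives the other existence and multiplicity theorems of their paper.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, $\xi\in L^s(\Omega)$ with $N<s<\infty$, and $0\le\beta\in W^{1,\infty}(\partial\Omega)$. For $1<q<2$ and $\lambda\ge0$ consider

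$$-\Delta u+\xi u=\lambda|u|^{q-2}u+f(z,u)\ \text{ in }\Omega,\qquad \partial_nu+\beta u=0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$

Let $\hat\lambda_1<\hat\lambda_2<\cdots$ be the distinct Robin eigenvalues of $-\Delta+\xi$. Put $p=2N/(N-2)$ if $N\ge3$. If $N\le2$, then $p$ is some finite exponent greater than $2$, as in [PRR].

Let $f$ be a Carathéodory function, $F(z,x)=\int_0^xf(z,t)\,dt$ and $\tau=xf-2F$. We usually suppress $z$. Inequalities hold for almost every $z$, and limits are uniform in $z$. The hypotheses are:

- **(f1)** $f$ is bounded for bounded $x$, and $f(x)=o(|x|^{p-1})$ as $|x|\to\infty$.
- **(f2)** $F(x)/x^2\to\infty$ as $|x|\to\infty$, and there is $0\le e\in L^1(\Omega)$ with $\tau(tx)\le\tau(x)+e$ for all $x\in\mathbb R$ and $t\in[0,1]$.
- **(f3)** $\eta_0\le\liminf_{x\to0}f(x)/x\le\limsup_{x\to0}f(x)/x\le\eta$, where $\eta_0,\eta\in L^\infty(\Omega)$, $\eta\le\hat\lambda_1$ and $\eta\not\equiv\hat\lambda_1$.

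These are the hypotheses $H(f)_3$ of [PRR].

**Theorem A.** *Assume (f1)–(f3) and $\xi^+\in L^\infty(\Omega)$. There is $\lambda_*>0$ such that, for $0<\lambda<\lambda_*$, problem $(P_\lambda)$ has six nontrivial solutions in $C^1(\overline\Omega)$. Three have negative energy and three have positive energy. In each triple, one solution is strictly positive on $\overline\Omega$, one is strictly negative on $\overline\Omega$, and one changes sign.*

### 1.2 Previous results and what is new

The central result of Papageorgiou, Rădulescu and Repovš [PRR] consists of their Theorems 20 and 22. Under the hypotheses of Theorem A, they obtain two positive solutions, two negative solutions and one sign-changing solution. Under the stronger hypotheses $H(f)_4$, which require $f$ to be $C^1$ in $x$, they obtain a sixth solution of unknown sign. To my knowledge these are the best previous results, and theirs is the only previous proof, in this generality. **Theorem A contains both theorems.**

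Their proof uses truncated functionals, the Cerami condition, the comparison of $C^1$ and $H^1$ minimizers, an auxiliary critical problem, extremal constant-sign solutions, critical groups and the Morse relation. Related Robin-type problems are treated in [PR, PRR2], again without the sign of the sixth solution.

Concave–convex problems go back to Ambrosetti, Brezis and Cerami [ABC]. For further solutions of the Dirichlet problem, including sign-changing ones, see [AGP, DD, LW]. The standard alternative to Morse theory is the method of invariant sets of a descending flow, due to Liu and Sun [LS]. It has been applied to Robin problems with other reactions in [GMP, HP]. It requires a locally Lipschitz pseudo-gradient field compatible with the cones, and a Palais–Smale type condition.

The proof below needs none of these constructions. It uses one untruncated functional and three short lemmas, and it finds all six solutions by the same argument. There are three simplifications.

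1. An explicit continuous gradient step replaces pseudo-gradient flows and deformation lemmas.
2. An orbit that leaves a certain ball never returns. This replaces the Cerami condition.
3. One pointwise inequality gives invariant $H^1$-neighbourhoods of all nontrivial constant-sign solutions, with no monotonicity assumption on $f$.

Several underlying ideas are known. Locating solutions by invariant sets comes from [LS], and using neighbourhoods of cones comes from [CMT, BLW]. Lemma 1(b) is a form of LaSalle's invariance principle. Lemma 2 is a variant of Jeanjean's rescaling argument [J].

The second simplification also avoids a difficulty in [PRR, Proposition 11], where the Cerami condition for $\lambda>0$ is deduced from the case $\lambda=0$. Hypothesis (f2) need not survive the addition of the concave term. For example, if $f(x)/x$ is constant on each interval $[j,j+\frac12]$, $j\in\mathbb N$, then so is $\tau$. The concave term adds $-\lambda(2/q-1)x^q$ to $\tau$, and this decreases by unbounded amounts on those intervals. We apply (f2) only to $f$.

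Sections 2–5 prove Theorem A. Section 6, which is not needed for Theorem A, proves Theorems 8, 10, 23 and 24 of [PRR]. Their Theorem 18, on extremal solutions, is an intermediate step that we neither use nor reprove.

### 1.3 Standard facts

Let $H=H^1(\Omega)$ and

$$\gamma(u,v)=\int_\Omega(\nabla u\cdot\nabla v+\xi uv)+\int_{\partial\Omega}\beta uv,\qquad \gamma(u)=\gamma(u,u).$$

We use the following background results, as does [PRR].

- **(E1) Spectrum** [DMP]. The eigenspaces are finite dimensional and span a dense subspace of $H$. The eigenvalue $\hat\lambda_1=\min\gamma(u)/\int u^2$ is simple, with an eigenfunction $\phi\ge0$. If $\hat\lambda_1>0$, then $\gamma^{1/2}$ is an equivalent norm on $H$.
- **(E2) Regularity** [W, Lemmas 5.1 and 5.2]. If $|g(z,x)|\le C(1+|x|^{p-1})$, every weak Robin solution of $-\Delta u+\xi u=g(z,u)$ lies in $W^{2,s}(\Omega)\subset C^1(\overline\Omega)$.
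- **(E3) Strong maximum principle and Hopf's lemma.** If $0\le u\in W^{2,s}(\Omega)$ is nonzero, satisfies the Robin condition, and $-\Delta u+Cu\ge0$ for a constant $C$, then $\min_{\overline\Omega}u>0$.

We also use the **Poincaré–Miranda theorem** in the plane. Let $a,b$ be continuous functions on a rectangle. If $a$ has opposite signs on one pair of opposite sides, and $b$ has opposite signs on the other pair, then $a$ and $b$ have a common zero.

We write $B_R$ for the closed ball about $0$, and $[u,v]$ for a line segment.

## 2. The gradient step

**Lemma 1.** *Let $J$ be a $C^1$ functional on a Hilbert space $H$, with $\nabla J(u)=u-Au$, where $A$ maps bounded sets to relatively compact sets. There is a continuous map $T:H\to H$, odd if $J$ is even, with the following properties.*

*(a) We have $Tu\in[u,Au]$ and $\|Tu-u\|\le1$. The fixed points of $T$ are the critical points of $J$. We have $J(v)<J(u)$ for all $v\in[u,Tu]\setminus\{u\}$. If $J'(u)u\le0$, then $\|Tu\|\ge\|u\|$.*

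*(b) Let $Q$ be compact, and let $X$ be closed and bounded. Suppose that for every $n$ there is $u_n\in Q$ with $u_n,Tu_n,\dots,T^nu_n\in X$. Then $X$ contains a critical point of $J$.*

*Proof.* Put $D(u,t)=-\frac{d}{dt}J(u-t\nabla J(u))$ and define

$$h(u)=\min\Big\{\frac1{1+\|\nabla J(u)\|},\ \min_{0\le t\le1}\max\{t,D(u,t)\}\Big\},\qquad Tu=u-h(u)\nabla J(u).$$

Since $D$ is continuous, so is $h:H\to[0,1]$. If $J$ is even, so is $h$.

If $u$ is not critical, then $D(u,0)=\|\nabla J(u)\|^2>0$, so $h(u)>0$. For $0\le t<h(u)$ we have $\max\{t,D(u,t)\}\ge h(u)>t$, and hence $D(u,t)>0$. Thus $J$ decreases strictly along $[u,Tu]$. The other assertions in (a) follow directly from the formula for $T$.

For (b), let $u$ be a cluster point of $(u_n)$. By continuity, $T^ku\in X$ for every $k$. By (a), this orbit lies in the closed convex hull of $\{u\}\cup A(X)$, which is compact by Mazur's theorem. So the orbit has a cluster point $w\in X$. Since $J(T^ku)$ is nonincreasing,

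$$J(Tw)=\lim_kJ(T^ku)=J(w).$$

By (a), $w$ is critical. ∎

We call a set *invariant* if $T$ maps it into itself.

## 3. The functional

Adding a constant $\kappa$ to $\xi,\eta_0,\eta$, and adding $\kappa x$ to $f$, preserves the equation, the energy, $\tau$ and the hypotheses. **We therefore assume that $\hat\lambda_1=1$.** Put

$$g(x)=\lambda|x|^{q-2}x+f(x),\qquad G(x)=\int_0^xg,\qquad J_\lambda(u)=\tfrac12\gamma(u)-\int G(u).$$

The critical points of $J_\lambda\in C^1(H)$ are the weak solutions of $(P_\lambda)$. They lie in $C^1(\overline\Omega)$ by (E2).

Let $0\le m\in L^{p/(p-2)}(\Omega)$ be a weight, to be chosen in Section 4. Give $H$ the inner product

$$\langle u,v\rangle=\gamma(u,v)+\int muv .$$

The Hölder and Sobolev inequalities give $\int mu^2\le C\gamma(u)$. So the new norm is equivalent to the usual one, and

$$\int mu^2\le\theta\|u\|^2,\qquad\theta=\frac C{1+C}<1. \tag{1}$$

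We have $\nabla J_\lambda(u)=u-Au$, where $\langle Au,v\rangle=\int(g(u)+mu)v$.

Let $p'=p/(p-1)$. By (f1) and Young's inequality, for every $\varepsilon>0$,

$$|g(x)+mx|^{p'}+|G(x)|\le\varepsilon|x|^p+C_\varepsilon\big(1+m^{p/(p-2)}\big).$$

The left side is therefore uniformly integrable along bounded sequences in $H$. Weak convergence in $H$ implies convergence in measure, so Vitali's theorem gives

$$u_n\rightharpoonup u\quad\Longrightarrow\quad Au_n\to Au\ \text{ in }H\quad\text{and}\quad\int G(u_n)\to\int G(u). \tag{2}$$

In particular, Lemma 1 applies to $J_\lambda$. Also, by (f1) and (f2), for every $M$ there is $C_M$ with

$$F(x)\ge Mx^2-C_M. \tag{3}$$

**Lemma 2.** *Assume (f1) and (f2). For every $c\in\mathbb R$ there is $R$ such that $J_0'(u)u<0$ whenever $J_0(u)\le c$ and $\|u\|\ge R$.*

*Proof.* Otherwise there are $u_n$ with $J_0(u_n)\le c$, $J_0'(u_n)u_n\ge0$ and $r_n=\gamma(u_n)^{1/2}\to\infty$. Taking $t=0$ in (f2) gives $\tau+e\ge0$. The identity

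$$2J_0(u)-J_0'(u)u=\int\tau(u)$$

then shows that $J_0(u_n)$ is bounded and that $\int(\tau(u_n)+e)\le C$.

Hence $r_n^{-2}\int F(u_n)\to\frac12$. Pass to a subsequence with $v_n=u_n/r_n\rightharpoonup v$. By (3), $M\int v^2\le\frac12$ for every $M$, so $v=0$.

For $0<t\le1$ we have $\frac d{dt}\big(t^{-2}F(tx)\big)=t^{-3}\tau(tx)\le t^{-3}(\tau(x)+e)$. Integrating from $t$ to $1$ gives

$$t^2F(x)\le F(tx)+\tfrac12(\tau(x)+e).$$

Fix $L>0$, take $x=u_n(z)$ and $t=L/r_n$, and integrate over $\Omega$. By (2), $\int F(Lv_n)\to0$. In the limit we get $L^2\le C$, which is false for large $L$. ∎

## 4. Invariant neighbourhoods of the constant-sign solutions

In Sections 4 and 5 we assume the hypotheses of Theorem A.

They give $|f(x)|\le C(|x|+|x|^{p-1})$ and $F(x)\ge-Cx^2$. The second bound implies $xf=\tau+2F\ge-e-Cx^2$. Consequently

$$-f(x)/x\le C+C\min\{|x|^{p-2},e/x^2\}\le C\big(1+e^{1-2/p}\big).$$

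We choose $m=C'(1+e^{1-2/p})\in L^{p/(p-2)}(\Omega)$, with $C'$ so large that

$$f(x)/x+m/2\ge1\qquad(x\ne0). \tag{4}$$

This choice does not depend on $\lambda$. Normalize $\|\phi\|=1$. By (E3), $\min\phi>0$. Define the closed convex sets

$$P_\varepsilon=\{u\in H:u\ge\varepsilon\phi\}.$$

**Lemma 3.** *Let $\lambda>0$, and let $T$ be the map of Lemma 1 for $J_\lambda$. Then $P_\varepsilon$ and $-P_\varepsilon$ are invariant for all small $\varepsilon>0$. Moreover, there is an open invariant set $U$ that contains every nonzero solution of constant sign, and on which $\int u\ne0$.*

*Proof.* Since $g(x)/x\to\infty$ as $x\to0$, there is $\varepsilon_0>0$ with $g(x)/x\ge2$ for $0<|x|\le2\varepsilon_0\max\phi$. Fix $0<\varepsilon\le\varepsilon_0$ and put $\psi=\varepsilon\phi$. We claim that, for all $x\in\mathbb R$,

$$\psi-g(x)+m(\psi-x)\le my+C_\varepsilon y^{p-1},\qquad y=(\psi-x)^+. \tag{5}$$

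There are three cases.

- If $x\ge2\psi$, then (4) gives $g(x)+m(x-\psi)\ge f(x)+mx/2\ge x\ge\psi$.
- If $\psi/2\le x\le2\psi$, then $g(x)\ge2x\ge\psi$.
- If $x\le\psi/2$, then $y\ge\max\{|x|,\psi/2\}$. Since $\min\psi>0$, we get $\psi+|g(x)|\le C(1+|x|^{p-1})\le C_\varepsilon y^{p-1}$.

This proves (5).

Let $d(u)=\operatorname{dist}(u,P_\varepsilon)$ and $w=(\psi-Au)^+$. Since $Au+w\in P_\varepsilon$, we have $d(Au)\le\|w\|$. For every $v\in P_\varepsilon$ we have $(\psi-u)^+\le|u-v|$. Using $\gamma(\psi,w)=\int\psi w$, then (5), (1) and the Sobolev inequality, we obtain

$$\begin{aligned}\|w\|^2=\langle\psi-Au,w\rangle&=\int\big(\psi-g(u)+m(\psi-u)\big)w\\&\le\big(\theta\|u-v\|+C_\varepsilon'\|u-v\|^{p-1}\big)\|w\|.\end{aligned}$$

Hence $d(Au)\le\theta d(u)+C_\varepsilon'd(u)^{p-1}$.

Since $\theta<1$ and $p>2$, there is $r_\varepsilon>0$ such that $d(Au)\le d(u)$ on the open set $U_\varepsilon=\{d<r_\varepsilon\}$. The function $d$ is convex and $Tu\in[u,Au]$. So both $P_\varepsilon$ and $U_\varepsilon$ are invariant. Since $\int u\ge\varepsilon\int\phi$ on $P_\varepsilon$, we may shrink $r_\varepsilon$ so that $\int u>0$ on $U_\varepsilon$.

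The same argument with signs reversed shows that $-P_\varepsilon$ is invariant and has an open invariant neighbourhood on which $\int u<0$. Let $U$ be the union of all these neighbourhoods, for both signs and all $\varepsilon\le\varepsilon_0$.

A nonzero solution $u\ge0$ is bounded by (E2), so $g(u)\ge-Cu$. As $\xi^+$ is bounded, (E3) gives $\min u>0$. Thus $u\in P_\varepsilon\subset U$ for small $\varepsilon$. The case $u\le0$ is symmetric. ∎

## 5. Proof of Theorem A

**Choice of $\lambda_*$.** Write

$$\gamma(u)-\int\eta u^2=\Big(\gamma(u)-\int u^2\Big)+\int(1-\eta)u^2 .$$

Both terms are nonnegative. The first vanishes only on multiples of $\phi$, and the second is positive on nonzero multiples of $\phi$. By (E1) for the potential $\xi-\eta$, the left side is therefore coercive. Also $F(x)\le\frac12(\eta+\varepsilon)x^2+C_\varepsilon|x|^p$ for every $\varepsilon>0$. Hence there are $\rho,\delta>0$ with $J_0\ge2\delta$ on $\partial B_\rho$.

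Choose a unit vector $\chi\perp\phi$, and let $E=\operatorname{span}\{\phi,\chi\}$. By (3), $c=\sup_EJ_0$ is finite. Take $R>\rho$ from Lemma 2 for the level $c+\delta$. Choose $\lambda_*>0$ so that

$$\frac{\lambda_*}q\int|u|^q\le\delta\quad\text{on }B_{R+1}.$$

Fix $0<\lambda<\lambda_*$, write $J=J_\lambda$, and let $T$ and $U$ be as in Lemma 3. Then $J\ge\delta$ on $\partial B_\rho$, and $J\le c$ on $E$.

**Two more invariant sets.** The set

$$I=\{\|u\|<\rho,\ J(u)<0\}$$

is invariant. Indeed, for $u\in I$ we have $J<0$ on $[u,Tu]$, so this segment cannot meet $\partial B_\rho$.

The set

$$O=\{\|u\|>R,\ J(u)\le c\}$$

is also invariant. Let $u\in O$. If $\|u\|>R+1$, use $\|Tu-u\|\le1$. Otherwise $J_0(u)\le c+\delta$, so $J'(u)u\le J_0'(u)u<0$, and hence $\|Tu\|\ge\|u\|$.

**The half-annulus.** Since $q<2$, there is $r\in(0,\rho)$ with $J<0$ on $E\cap\partial B_r$. Let

$$Q=\{t(\cos\alpha\,\phi+\sin\alpha\,\chi):\ r\le t\le R+1,\ 0\le\alpha\le\pi\}.$$

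Let $\Gamma$ be its inner arc $t=r$. Let $P=P_\varepsilon$, with $\varepsilon\le r$ small enough for Lemma 3. On $Q$ define

$$a_n(u)=\|T^nu\|-\rho,\qquad b_n(u)=\int T^nu .$$

Each side of $Q$ lies in an invariant set. This gives the following signs for every $n$.

| Side of $Q$ | Invariant set | Sign |
|---|---|---|
| $t=r$ | $I$ | $a_n<0$ |
| $t=R+1$ | $O$ | $a_n>0$ |
| $\alpha=0$ | $P$ | $b_n>0$ |
| $\alpha=\pi$ | $-P$ | $b_n<0$ |

Define the closed sets

$$X_-=B_\rho\cap\{J\le\max\nolimits_\Gamma J\},\qquad X_+=B_R\cap\{J\ge\delta\},\qquad W=H\setminus U .$$

For $u\in Q$, the points $u,Tu,\dots,T^nu$ all lie:

- in $X_-$ if $u\in\Gamma$, because $I$ is invariant and $J$ does not increase along orbits;
- in $X_+$ if $a_n(u)=0$, because $J(T^nu)\ge\delta$ and $O$ is invariant;
- in $W$ if $b_n(u)=0$, because $T^nu\notin U$ and $U$ is invariant.

**The six solutions.** Apply Lemma 1(b) with the following choices.

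| Starting point $u_n$ | Why it exists | Set $X$ |
|---|---|---|
| $r\phi$ | explicit | $X_-\cap P$ |
| $-r\phi$ | explicit | $X_-\cap(-P)$ |
| a zero of $b_n$ on $\Gamma$ | intermediate value theorem | $X_-\cap W$ |
| a zero of $a_n$ on the side $\alpha=0$ | intermediate value theorem | $X_+\cap P$ |
| a zero of $a_n$ on the side $\alpha=\pi$ | intermediate value theorem | $X_+\cap(-P)$ |
| a common zero of $a_n$ and $b_n$ in $Q$ | Poincaré–Miranda | $X_+\cap W$ |

Each of the six sets contains a critical point, which lies in $C^1(\overline\Omega)$. The energy is negative on $X_-$ and positive on $X_+$, so none of these points is zero. Those in $P$ are strictly positive, and those in $-P$ are strictly negative. Those in $W$ change sign, by Lemma 3. In particular, the six solutions are distinct. ∎

## 6. The other existence and multiplicity theorems

The proofs in this section use Lemmas 1 and 2 with $m=0$. For $J=J_0$, these lemmas give:

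$$\text{for every }c\text{ and all large }R,\text{ the set }\{J\le c,\ \|u\|>R\}\text{ is invariant.} \tag{6}$$

### 6.1 One nontrivial solution for $\lambda=0$

**Theorem B.** *Assume (f1) and (f2). Suppose that, for some $k\ge0$ and $\delta>0$,*

$$\hat\lambda_kx^2\le2F(x)\le\hat\lambda_{k+1}x^2\qquad(|x|\le\delta),$$

*where the left inequality is omitted if $k=0$. Then $(P_0)$ has a nontrivial solution in $C^1(\overline\Omega)$.*

This contains Theorem 10 of [PRR], by integrating their hypothesis. It also contains their Theorem 8, in which $F=o(x^2)$ and $F$ has one sign near zero. If $F\le0$, choose $k$ with $\hat\lambda_k<0\le\hat\lambda_{k+1}$. If $F\ge0$, choose $k$ with $\hat\lambda_k\le0<\hat\lambda_{k+1}$. Here $\hat\lambda_0=-\infty$, and $k$ is chosen before normalizing $\hat\lambda_1=1$. The geometry is the classical local linking; see [LiW].

*Proof.* Write $J=J_0$, and suppose that $J$ has no nonzero critical point.

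*Step 1: signs near zero.* Let $Y$ be the sum of the first $k$ eigenspaces, and let $Z=Y^\perp$. Eigenfunctions are bounded, so $J\le0$ on $Y\cap B_r$ for small $r$.

Write $u\in Z\cap B_r$ as $u^0+\hat u$, where $u^0$ is its projection on the eigenspace of $\hat\lambda_{k+1}$. For small $r$ we have $|u^0|\le\delta/2$, so $|u|\le2|\hat u|$ wherever $|u|>\delta$. Thus $2F(u)-\hat\lambda_{k+1}u^2\le C|\hat u|^p$ on $\Omega$. After decreasing $r$, we get

$$2J(u)\ge(1-\hat\lambda_{k+1}/\hat\lambda_{k+2})\|\hat u\|^2-C\|\hat u\|^p\ge0\quad\text{on }Z\cap B_r .$$

*Step 2: every compact $K\subset\{J<0\}$ is contractible in $\{J<0\}$.* Take $R$ from Lemma 2 with $c=0$. The open set $O=\{J<0,\ \|u\|>R\}$ is invariant under $T$ and under dilations by factors $t\ge1$.

Every orbit starting in $K$ enters $O$, since otherwise Lemma 1(b) gives a critical point of negative energy. By compactness, $T^nK\subset O$ for some $n$. The segments $[u,Tu]$ deform $K$ to $T^nK$ within $\{J<0\}$.

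The unit sphere of $H$ is not compact, so there is a unit vector $v$ with $-v\ne u/\|u\|$ for all $u\in T^nK$. The segments $[u,v]$, $u\in T^nK$, fill a compact set $K'$ that misses $0$. By (3), $J<0$ on $tK'$ for large $t$. Dilate $T^nK$ by this factor, and then contract it along segments to $tv$.

*Step 3: a linked sphere.* Let $d=\dim Y$ and $\Sigma=Z\cap\partial B_r$. Push the boundary of the disc $Y\cap B_r$ into $\{J<0\}$ along the segments $[u,Tu]$, and contract it by Step 2. This defines a continuous map $\sigma:S^d\to H$. It maps the closed lower hemisphere homeomorphically onto the disc, and the open upper hemisphere into $\{J<0\}$. If $d=0$, its two values are $0$ and any point of negative energy.

Define $\Pi(y+w)=(y,\|w\|-r)$ for $y\in Y$ and $w\in Z$. The zero set of $\Pi$ is $\Sigma$. By Step 1, $\Pi\sigma$ meets the ray $\{0\}\times(-\infty,0]$ only at the centre of the disc. Near that point it is the map $y\mapsto(y,-r)$. Hence $\Pi\sigma$ is not null-homotopic in $(Y\times\mathbb R)\setminus\{0\}$: it has degree $\pm1$ if $d\ge1$, and it takes both signs if $d=0$.

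The homotopy from $\sigma$ to $T^{n+1}\sigma$ along the segments $[u,Tu]$ avoids $\Sigma$, because every point that has moved has negative energy. So $\Pi T^{n+1}\sigma$ is not null-homotopic either. Therefore the compact contractible set

$$Q=\{t\sigma(\omega):0\le t\le1,\ \omega\in S^d\}$$

contains a point $u_n$ with $T^{n+1}u_n\in\Sigma$.

*Step 4: conclusion.* By (6) with $c=\max_QJ$, the points $u_n,\dots,T^nu_n$ lie in a fixed ball $B_{R'}$. Hence they lie in the compact set $\mathcal K=\overline{\operatorname{conv}}(Q\cup A(B_{R'}))$.

A point $v\in T^{-1}(\Sigma)$ is not critical, so $J(v)>J(Tv)\ge0$. Thus $J\ge a$ on the compact set $\mathcal K\cap T^{-1}(\Sigma)$, for some $a>0$. In particular $J(T^nu_n)\ge a$ for all $n$. Lemma 1(b) gives a critical point in $B_{R'}\cap\{J\ge a\}$, a contradiction. ∎

### 6.2 Odd reactions

**Theorem C.** *Let $f$ be odd in $x$.*

*(i) Under (f1) and (f2), problem $(P_0)$ has a sequence of solutions in $C^1(\overline\Omega)$ that is unbounded in $H$.*

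*(ii) Under the hypotheses of Theorem A, for every $\lambda>0$, problem $(P_\lambda)$ has a sequence of sign-changing solutions tending to $0$ in $C^1(\overline\Omega)$.*

These statements contain Theorems 24 and 23 of [PRR]. The idea of the modification in (ii) is due to Z.-Q. Wang [Wa]. We use the Borsuk–Ulam theorem: a continuous odd map into $\mathbb R^k$, defined on the boundary of a bounded symmetric open neighbourhood of $0$ in $\mathbb R^{k+1}$, has a zero.

*Proof.* Let $Y_k$ be spanned by the first $k$ vectors of an orthonormal basis of eigenfunctions, and let $Z_k=Y_k^\perp$. A bounded sequence $w_k\in Z_k$ tends weakly to $0$.

(i) Let $J=J_0$ and $\rho>0$. By (2), there is $k$ with $J\ge\rho^2/2-1$ on $Z_k\cap\partial B_\rho$. By (3), $c=\sup_{Y_{k+1}}J$ is finite. Take $R>\rho$ as in (6).

The set $\{u\in Y_{k+1}:\|T^nu\|<\rho\}$ is a symmetric open neighbourhood of $0$ in $Y_{k+1}$, and it lies in $B_R$. By Borsuk–Ulam, it has a boundary point $u_n$ with $T^nu_n\in Z_k\cap\partial B_\rho$. Lemma 1(b) gives a critical point in $B_R\cap\{J\ge\rho^2/2-1\}$. Since $\rho$ is arbitrary and $J$ is bounded on bounded sets, (i) follows.

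(ii) Choose $b>0$ such that $g(x)\ge2x$ and $2G(x)>xg(x)$ for $0<x\le b$. Define $\tilde g=g$ on $[-b,b]$, and $\tilde g(x)=\pm g(b)$ for $\pm x>b$. Its primitive satisfies $2\tilde G(x)>x\tilde g(x)$ for all $x\ne0$. So every nonzero critical point of the corresponding functional $\tilde J$ has negative energy. Since $\tilde g$ is bounded, (2) holds for $\tilde g$, and $\{\tilde J\le0\}\subset B_R$ for some $R$. By (2), $c_k=\inf_{Z_k\cap B_R}\tilde J\to0$.

Let $T$ be the map for $\tilde J$. Let $Q$ be a small sphere about $0$ in $Y_{k+1}$, on which $\tilde J<0$. Borsuk–Ulam gives $u_n\in Q$ with $T^nu_n\in Z_k$. By Lemma 1(b), there is a critical point $w_k$ with

$$c_k\le\tilde J(w_k)\le\max\nolimits_Q\tilde J<0 .$$

By (E2) and the closed graph theorem, the linear solution operator $L^\infty\to W^{2,s}$ is bounded. Hence $(w_k)$ is relatively compact in $C^1(\overline\Omega)$. Each cluster point is a critical point of energy zero, so $w_k\to0$ in $C^1(\overline\Omega)$.

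For large $k$ we therefore have $|w_k|\le b$, and $w_k$ solves $(P_\lambda)$. If $w_k$ had constant sign, testing the equation with $\phi$ would give

$$\int|w_k|\phi=\int|g(w_k)|\phi\ge2\int|w_k|\phi>0,$$

which is impossible. ∎
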